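# Undominated credences on infinite opinion sets: a complete characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** For finitely many propositions, a credence function escapes accuracy dominance exactly when it is coherent. Kelley extended parts of this theorem to infinite opinion sets. We determine the undominated credence functions on every opinion set, for sums and integrals of continuous strictly proper scoring rules. The rules may be unbounded and may depend on the proposition. Every dominated credence function is dominated by an undominated coherent one. For Kelley's scores on countable opinion sets, coherence is equivalent to being undominated if and only if the worlds have finite weighted Hamming diameter. We also prove this equivalence for uncountable Vapnik–Chervonenkis classes, show that the logarithmic score enforces countable additivity, and determine which opinion sets admit any summed score for which the finite theorem holds.

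## 1. Previous results

De Finetti [dF] and Predd et al. [P+] treat finite opinion sets scored by a sum of continuous strictly proper rules. There, coherent credences are undominated, and every incoherent credence is strongly dominated by a coherent one.

For infinite opinion sets with additive scores, the strongest results I know are the following. Numbering in [K] follows the arXiv version.

* **Necessity of coherence.** Kelley [K, Theorem 3.4] considers countably many propositions, one bounded rule and bounded weights. Every incoherent $c$ is weakly dominated by a coherent credence, and strongly dominated if $c$ has finite inaccuracy at every world. Her Theorem 5.3 gives strong dominance for integrals against a finite measure.
* **Sufficiency of coherence.** In the countable case, Kelley proves the equivalence under a "W-stability" or "S-stability" hypothesis together with a finiteness hypothesis [K, Theorems 4.19, 4.23, 4.29]. She deduces it for partitions. Walsh proved it for the Brier score with weights $2^{-i}$ [K, Theorem 3.7].
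* **Individual credences.** A countably coherent credence is undominated if it has finite expected inaccuracy [K, Proposition 4.15]. For the Brier score on a point-finite opinion set, finiteness at one world suffices [K, Proposition 4.16]. Schervish, Seidenfeld and Kadane [SSK, Theorem 1] exclude strong dominance of finitely additive forecasts. They assume a "uniform spread" condition on the rules, finite expected total score, and finite expected total absolute error.

Kelley leaves the following problems open.

1. Can the dominating coherent credence always be chosen undominated? (§6.2)
2. How far can the finiteness hypotheses be weakened? Does finiteness of the score imply stability and the full equivalence? (§§4.5, 6.2)
3. Do her results for the Brier score hold for all her scores, as she conjectures? (§4)
4. What happens for unbounded rules, and for rules that depend on the proposition? (§4.5)

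We answer all four. We also prove sufficiency of coherence in uncountable settings, where [K] proves only necessity.

Non-additive scores are outside the scope of this paper. For those, see Nielsen [N], who works under continuity and propriety assumptions on the total score, and the impossibility results in [Pr] and [KN].

## 2. Setting and new results

Let $W\neq\varnothing$ be a set of worlds and $\mathcal F$ an indexed family of subsets of $W$. Put $v_w(p)=1$ if $w\in p$, and $v_w(p)=0$ otherwise. Let $\mu$ be a measure on $\mathcal F$ for which each $v_w$ is measurable. We assume that $\mu$ is $\sigma$-finite or *discrete*. Discrete means that $\mu(A)=\sum_{p\in A}a_p$ for all $A\subseteq\mathcal F$, with $0<a_p<\infty$. In that case $\mathcal F$ may have any cardinality.

A *credence* is a measurable function $c:\mathcal F\to[0,1]$. We identify credences that agree almost everywhere. A credence is *coherent* if it agrees a.e. with a finitely additive probability, which we may take to be defined on all subsets of $W$. It is *countably coherent* if it agrees a.e. with a countably additive probability on $\sigma(\mathcal F)$. For discrete $\mu$, "a.e." means everywhere. A *mixture* is a convex combination of the $v_w$. Countable mixtures are countably coherent.

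Each $p$ has a *rule*: a pair of continuous functions $s_p(0,\cdot),s_p(1,\cdot):[0,1]\to[0,\infty]$ with $s_p(0,0)=s_p(1,1)=0$. We assume that $s_p(j,y)$ is measurable in $p$. We also assume strict propriety: with $0\cdot\infty=0$, the function
$$L_p(x,y)=x\,s_p(1,y)+(1-x)\,s_p(0,y)$$
is uniquely minimized in $y$ at $y=x$. Put $H_p(x)=L_p(x,x)$ and $d_p(x,y)=L_p(x,y)-H_p(x)$. Define
$$D(x,c)=\int d_p(x(p),c(p))\,d\mu,\qquad I(c,w)=D(v_w,c)=\int s_p(v_w(p),c(p))\,d\mu .$$
Kelley's scores are the cases in which all $s_p$ equal one bounded rule, with the restrictions on $\mu$ stated above.

A credence $e$ *dominates* $c$ if $I(e,w)\le I(c,w)$ for all $w$, with strict inequality for some $w$. It *strongly dominates* $c$ if the inequality is strict for all $w$.

### The undominated credences

Let $W_c=\{w:I(c,w)<\infty\}$, and let $M_c$ be the set of finite mixtures of the $v_w$ with $w\in W_c$. Put
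$$\delta(c)=\inf_{x\in M_c}D(x,c).$$
Thus $\delta(c)=\infty$ exactly when $W_c=\varnothing$.

**Theorem 1.** The following hold without further assumptions.

(a) A credence $c$ is undominated if and only if $\delta(c)=0$. In that case $c$ is coherent, and $I(e,\cdot)\le I(c,\cdot)$ implies $e=c$.

(b) Every dominated credence, and so every incoherent credence, is dominated by an undominated coherent credence. If $\delta(c)<\infty$, there is a unique credence $\pi_c$ such that
$$I(\pi_c,w)+\delta(c)\le I(c,w)\quad\text{for all }w.$$
It is undominated, and no credence achieves a larger margin than $\delta(c)$.

(c) If some credence has finite inaccuracy at every world, then every dominated credence is strongly dominated by an undominated coherent credence. Otherwise no credence is strongly dominated.

This contains Theorems 3.4 and 5.3 of [K] and answers Problems 1 and 4. For the Brier rule $s_p(j,y)=(j-y)^2$, part (a) says that $c$ is undominated exactly when its $L^2(\mu)$-distance from $M_c$ is zero.

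### When the finite theorem survives

Define the weighted Hamming distance and diameter by
$$\rho(w,w')=\mu\{p:v_w(p)\ne v_{w'}(p)\},\qquad \Delta=\sup_{w,w'}\rho(w,w').$$
For $0<\eta<1/2$ put $m_p(\eta)=\min\{s_p(0,\eta),s_p(1,1-\eta)\}$. Consider two uniformity conditions.

* **(U)** All the rules are bounded by one constant $C$. Moreover $s_p(1,\eta)\to s_p(1,0)$ and $s_p(0,1-\eta)\to s_p(0,1)$, uniformly in $p$, as $\eta\downarrow0$.
* **(L)** $\inf_p m_p(\eta)>0$ for every $\eta\in(0,1/2)$.

Both hold for all of Kelley's scores.

Call $c$ *fair* if it admits no Dutch book with integrable stakes, that is,
$$\int gc\,d\mu\le\sup_{w\in W}\int gv_w\,d\mu\quad\text{for every }g\in L^1(\mu).$$
Call $\mathcal F$ a *Borel VC class* if $W$ and $\mathcal F$ are standard Borel spaces, $\{(w,p):w\in p\}$ is Borel, $\mu$ is a $\sigma$-finite Borel measure, and $\mathcal F$ has finite Vapnik–Chervonenkis dimension.

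**Theorem 2.** Assume (U) and (L).

(a) If $\Delta=\infty$, some countable mixture has infinite inaccuracy at every world, and hence is dominated.

(b) If $\Delta<\infty$, then being undominated, being not strongly dominated, and being fair are equivalent.

(c) If $\mu$ is discrete or $\mathcal F$ is a Borel VC class, the following are equivalent:

1. every coherent credence is undominated;
2. every countable mixture has finite inaccuracy at some world;
3. $\Delta<\infty$;
4. every coherent credence is undominated, and every incoherent credence is strongly dominated by a coherent one.

The criterion $\Delta<\infty$ does not depend on the rule. Each finiteness hypothesis in [K, Theorems 4.19, 4.23, 4.29] implies condition 2. So the stability hypotheses in those theorems can be deleted, as can point-finiteness and the restriction to the Brier score. Stability concerns only dominated coherent credences, so it then holds vacuously. This answers Problem 2.

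Theorem 2 also gives the full equivalence in Kelley's uncountable example [K, §5]. There the propositions are the intervals $[a,b]\subseteq[0,1]$, a class of VC dimension 2, and $\mu$ is Lebesgue measure on the pairs $(a,b)$.

### Further results

**Theorem 3.** Let $\mathcal F$ be countable and $\mu$ discrete. A credence $c$ is undominated under either of the following conditions.

(a) It extends to a countably additive probability $P$ with $P(W_c)=1$.

(b) Condition (U) holds, and $c$ extends to a finitely additive probability $P$ such that, for some $w_0\in W_c$, we have $P\{w:\rho(w,w_0)>t\}\to0$ as $t\to\infty$.

Part (a) replaces finite expected inaccuracy by almost surely finite inaccuracy, for arbitrary rules. For Kelley's scores on a point-finite opinion set, all distances $\rho(w,w')$ are finite, so $W_c\ne\varnothing$ implies $W_c=W$. Hence her Proposition 4.16 holds for all her scores. Together with Theorem 2, this proves the conjecture in Problem 3.

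Part (b) strengthens [SSK, Theorem 1] in the case of events. Their uniform spread condition implies (U), and their expectation hypotheses give our condition by Markov's inequality. Our conclusion excludes weak dominance as well.

**Theorem 4.** Let $\mathcal F$ be countable and $\mu$ counting measure. Use the logarithmic rule $s_p(1,y)=-\log y$, $s_p(0,y)=-\log(1-y)$. Then $c$ is undominated if and only if it is countably coherent and $W_c\neq\varnothing$.

By Theorem 1(b), under this score every credence that is not countably coherent is dominated by an undominated, countably coherent one.

**Theorem 5.** For $\mathcal F$ of any cardinality, the following are equivalent.

1. For some discrete $\mu$ and some rules, the undominated credences are exactly the coherent ones.
2. This holds for some discrete $\mu$ and the Brier rule.
3. There are subfamilies $\mathcal F_n$ with $\mathcal F=\bigcup_{n\ge1}\mathcal F_n$, and integers $N_n$, such that any two worlds disagree on at most $N_n$ members of $\mathcal F_n$.

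## 3. Preliminaries

We often suppress $p$ from the notation.

**Lemma 6.** For every rule:

(i) $s(j,y)$ is finite for $0<y<1$, the function $s(0,\cdot)$ is strictly increasing, and $s(1,\cdot)$ is strictly decreasing.

(ii) $H$ is finite, continuous and strictly concave.

(iii) $d$ is lower semicontinuous, is convex in its first argument, and vanishes exactly on the diagonal.

*Proof.* A strict minimum is finite. So $H$ is finite, and therefore so is $s(j,y)$ for $0<y<1$.

For $0<x<y<1$ put $A=s(0,y)-s(0,x)$ and $B=s(1,x)-s(1,y)$. Propriety gives $(1-x)A-xB>0$ and $yB-(1-y)A>0$. Eliminating $B$ gives $(y-x)A>0$, and eliminating $A$ gives $(y-x)B>0$. Continuity extends the monotonicity to the endpoints.

If $z=(1-t)y+tx$ with $x\neq y$ and $0<t<1$, then
$$H(z)=(1-t)L(y,z)+tL(x,z)>(1-t)H(y)+tH(x).$$
Continuity of $H$ on $(0,1)$ is clear. From $0\le H(x)\le L(x,y)$ we get $\limsup_{x\to0}H(x)\le s(0,y)$ for each $y\in(0,1)$. Letting $y\to0$ gives continuity at $0$. The argument at $1$ is symmetric.

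Finally, $L$ is lower semicontinuous and affine in its first argument. With (ii) and strict propriety, this gives (iii). ∎

All our integrands are measurable, as one sees by approximating credences by simple functions. We use three further facts.

**Averaging.** If $x=\sum_j\lambda_jv_{w_j}$ is a finite mixture, then for every credence $e$,
$$\sum_j\lambda_jI(e,w_j)=\int H_p(x(p))\,d\mu+D(x,e).\tag{1}$$
If all $w_j$ lie in $W_c$, taking $e=c$ shows that $\int H_p(x(p))\,d\mu$ and $D(x,c)$ are finite.

**Limits.** If $D(x_n,c)\to0$, then a subsequence of $(x_n)$ tends to $c$ a.e. To see this, pass to a subsequence with $\sum_nD(x_n,c)<\infty$. Then $d_p(x_n(p),c(p))\to0$ a.e., and Lemma 6(iii) shows that $c(p)$ is the only limit point of $x_n(p)$. In particular,
$$D(x_n,c)\to0\ \text{ and }\ D(x_n,e)\to0\quad\Longrightarrow\quad c=e.\tag{2}$$

**Normalization.** Fix a world $w_0$. For each $p$ containing $w_0$, replace $p$ by its complement, each credence value $c(p)$ by $1-c(p)$, and $s_p(j,y)$ by $s_p(1-j,1-y)$. This preserves $I$, $D$, $\rho$, both kinds of coherence, fairness, (U) and (L). Afterwards $v_{w_0}=0$. We call this *normalizing at $w_0$*.

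## 4. Proof of Theorem 1

Kelley projects $c$ onto the set of all coherent credences. We project onto $M_c$ instead, and this is what makes the projection undominated.

Inequality (3) below is the generalized Pythagorean inequality of Topsøe [T] and Csiszár [C]; see [CM] for varying integrands. We adapt their argument to our setting. The condition $\delta(c)=0$ is a form of the "extended Bayes" property of decision theory (see [HS]).

**Lemma 7.** Suppose $\delta=\delta(c)<\infty$. There are $x_n\in M_c$ and a coherent credence $\pi$ such that $D(x_n,c)\le\delta+4^{-n}$, $x_n\to\pi$ a.e., and
$$D(x,c)\ge\delta+D(x,\pi)\quad\text{for all }x\in M_c.\tag{3}$$

*Proof.* Let $x,y\in M_c$, $0<t<1$ and $z=(1-t)y+tx$. Since $L_p$ is affine in its first argument,
$$(1-t)D(y,c)+tD(x,c)=D(z,c)+(1-t)D(y,z)+tD(x,z).\tag{4}$$
Also $D(z,c)\ge\delta$, because $z\in M_c$.

Choose $x_n\in M_c$ with $D(x_n,c)\le\delta+4^{-n}$. Put
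$$J_p(a,b)=H_p\Big(\frac{a+b}2\Big)-\frac{H_p(a)+H_p(b)}2 .$$
Taking $t=1/2$ in (4) gives $\int J_p(x_n,x_m)\,d\mu\le(4^{-n}+4^{-m})/2$.

There is a $\sigma$-finite set $S\subseteq\mathcal F$ off which every $x_n$ equals $c$. If $\mu$ is $\sigma$-finite, take $S=\mathcal F$. If $\mu$ is discrete, use the fact that $\{v_w\ne c\}$ is countable for each $w\in W_c$. Choose a finite measure $\nu\le\mu$ on $S$ with the same null sets as $\mu|_S$.

For $0<\varepsilon<1$, let $\kappa(p)=\min\{J_p(a,b):|a-b|\ge\varepsilon\}$. It is positive by Lemma 6(ii), and it is measurable because it equals an infimum over a countable dense set. For every $\theta>0$,
$$\nu\{|x_n-x_m|\ge\varepsilon\}\le\nu\{\kappa<\theta\}+\theta^{-1}\int J_p(x_n,x_m)\,d\mu .$$
Letting $n,m\to\infty$ and then $\theta\to0$ shows that $(x_n)$ is Cauchy in $\nu$-measure. Pass to a subsequence converging $\mu$-a.e. to a credence $\pi$. The bound on $D(x_n,c)$ persists.

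The finitely additive probabilities on all subsets of $W$ form a compact set under pointwise convergence. A cluster point of probabilities representing the $x_n$ agrees with $\pi$ a.e. So $\pi$ is coherent.

Now fix $x\in M_c$. Apply (4) with $y=x_n$ and $t=2^{-n}$, and write $z_n=(1-t)x_n+tx$. We get
$$(1-t)(\delta+t^2)+tD(x,c)\ge\delta+tD(x,z_n).$$
Hence $D(x,c)\ge\delta+D(x,z_n)-2^{-n}$. Since $z_n\to\pi$ a.e., lower semicontinuity and Fatou's lemma give (3). ∎

**Proof of (a) and (b).** Suppose first that $\delta=\delta(c)<\infty$, and take $x_n$ and $\pi$ from Lemma 7.

Putting $x=v_w$ in (3) gives $I(\pi,w)+\delta\le I(c,w)$ for $w\in W_c$. The same inequality is trivial off $W_c$. In particular $W_c\subseteq W_\pi$, so $x_n\in M_\pi$. Putting $x=x_n$ in (3) gives $D(x_n,\pi)\le4^{-n}$. Therefore
$$\delta(\pi)=0.$$

Suppose that $I(e,\cdot)+\gamma\le I(c,\cdot)$ for some credence $e$ and real $\gamma$. By (1),
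$$D(x_n,e)+\gamma\le D(x_n,c)\le\delta+4^{-n}.$$
Thus $\gamma\le\delta$. If $\gamma=\delta$, then $e=\pi$ by (2). This proves that the margin is optimal and that $\pi_c=\pi$ is unique.

If $\delta(c)=0$, uniqueness shows that $c=\pi$, and that every $e$ with $I(e,\cdot)\le I(c,\cdot)$ equals $c$. So $c$ is coherent and undominated.

If $0<\delta(c)<\infty$, then $\pi$ dominates $c$. It is undominated because $\delta(\pi)=0$.

If $\delta(c)=\infty$, then any $v_w$ dominates $c$, and $\delta(v_w)=0$. ∎

**Proof of (c).** A strongly dominating credence must be finite at every world. This proves the second assertion.

Suppose now that $u$ is finite at every world and that $c$ is dominated. It suffices to find some $f$ that strongly dominates $c$, since we can then replace $f$ by $\pi_f$. If $W_c=\varnothing$, take $f=u$.

Otherwise $0<\delta(c)<\infty$. The credence $\pi=\pi_c$ may be infinite at worlds outside $W_c$, so we perturb it. Normalize at some $w_0\in W_c$. The function $h(p)=s_p(0,u(p))$ is integrable, with integral $I(u,w_0)$. For $n\ge1$ define
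$$u_n(p)=\min\{y\in[0,1]:s_p(1,y)\le s_p(1,u(p))+nh(p)\}.$$
This function is measurable, because $u_n(p)\le y$ is equivalent to the inequality in braces. Clearly $u_n\le u$.

We claim that $u_n\to0$ pointwise. This is trivial where $u(p)=0$. Where $u(p)>0$ we have $h(p)>0$, and $s_p(1,y)$ is finite for every $y>0$. So $u_n(p)\le y$ for all large $n$.

Since $s_p(0,u_n)\le h$, dominated convergence lets us fix $n$ such that
$$\varepsilon:=\int s_p(0,u_n)\,d\mu<\delta(c).$$
Put $f=\max(\pi,u_n)$. By monotonicity,
$$s(1,f)\le\min\{s(1,\pi),\ s(1,u)+nh\},\qquad s(0,f)\le s(0,\pi)+s(0,u_n).$$
Using $u_n\le u$, we obtain for every $w$ the two bounds
$$I(f,w)\le I(\pi,w)+\varepsilon,\qquad I(f,w)\le I(u,w)+nI(u,w_0)+I(\pi,w_0)<\infty .$$
The first gives $I(f,w)<I(c,w)$ on $W_c$. The second gives it off $W_c$. ∎

## 5. Proofs of Theorems 2 and 5

**Lemma 8.** For arbitrary rules, suppose that
$$\sup_{w,w'}\int|v_w-v_{w'}|\,m_p(\eta)\,d\mu=\infty\quad\text{for every }\eta\in(0,1/2).$$
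Then some countable mixture has infinite inaccuracy at every world.

*Proof.* For $n\ge1$ put $\eta_n=2^{-n-1}$. Choose worlds $w_n,w_n'$ whose disagreement set $A_n$ satisfies $\int_{A_n}m_p(\eta_n)\,d\mu\ge n$. Let
$$c=\sum_{n\ge1}\eta_n(v_{w_n}+v_{w_n'}).$$
This is a countable mixture. On $A_n$ we have $\eta_n\le c\le1-\eta_n$, so both $s_p(0,c)$ and $s_p(1,c)$ are at least $m_p(\eta_n)$ there. Hence $I(c,w)\ge n$ for all $w$ and all $n$. ∎

For nonempty $W'\subseteq W$, call a credence *fair on $W'$* if it satisfies the definition of fairness with the supremum taken over $W'$.

**Lemma 9.** Assume (U), $v_{w_0}=0$, $w_0\in W_c$, and $I(e,\cdot)\le I(c,\cdot)$. Suppose that $\int v_w\,d\mu\le t<\infty$ for all $w\in W'$. If $x$ is fair on $W'$, then $D(x,e)\le D(x,c)$.

*Proof.* Testing fairness on indicators of sets of finite measure gives $\int x\,d\mu\le t$. Put
$$k=I(e,w_0)-I(c,w_0),\qquad g=[s(1,e)-s(0,e)]-[s(1,c)-s(0,c)].$$
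The function $g$ is bounded, and $s(0,e)$ and $s(0,c)$ are integrable. So for every integrable credence $y$, both $D(y,e)$ and $D(y,c)$ are finite, and
$$D(y,e)-D(y,c)=k+\int gy\,d\mu.\tag{5}$$
In particular $\int gv_w\,d\mu\le-k$ for all $w\in W'$.

We show that $g$ is a uniform limit of integrable functions. Given $\varepsilon>0$, use (U) to choose $\eta\in(0,1)$ with $s_p(1,0)-s_p(1,\eta)\le\varepsilon$ for all $p$. For $b\in[0,1]$, the inequality $L_p(\eta,\eta)\le L_p(\eta,b)$ gives $\eta s_p(1,\eta)\le\eta s_p(1,b)+s_p(0,b)$. Hence
$$0\le s_p(1,0)-s_p(1,b)\le\varepsilon+s_p(0,b)/\eta .$$
It follows that
$$|g|\le\varepsilon+(1+1/\eta)\big(s(0,e)+s(0,c)\big).$$
Let $g_2$ be the truncation of $g$ to $[-\varepsilon,\varepsilon]$. Then $g_1=g-g_2$ is integrable. By fairness,
$$\int gx\,d\mu\le\sup_{w\in W'}\int g_1v_w\,d\mu+\varepsilon t\le\sup_{w\in W'}\int gv_w\,d\mu+2\varepsilon t\le-k+2\varepsilon t .$$
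Let $\varepsilon\to0$ and apply (5) with $y=x$. ∎

**Lemma 10.** If $\mu$ is discrete or $\mathcal F$ is a Borel VC class, then every coherent credence is fair.

*Proof.* Let $c$ agree a.e. with a finitely additive probability $P$, and let $g\in L^1(\mu)$. For finitely many propositions $p_i$ and reals $b_i$,
$$\sum_ib_iP(p_i)\le\sup_w\sum_ib_iv_w(p_i).\tag{6}$$
If $\mu$ is discrete, the series $\sum_pa_pg(p)y(p)$ converges uniformly over all credences $y$. So (6) gives fairness.

In the second case we use the Vapnik–Chervonenkis theorem. The dual class $\{v_w:w\in W\}$ also has finite VC dimension [A]. Our Borel assumptions supply the standard measurability condition ("image admissible Suslin"). Therefore, for independent samples $p_i$ from any Borel probability $\nu$ on $\mathcal F$,
$$\sup_w\Big|\frac1n\sum_{i\le n}v_w(p_i)-\int v_w\,d\nu\Big|\to0\quad\text{almost surely};$$
see [VC] and [D].

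Put $\alpha=\int g^+d\mu$ and $\beta=\int g^-d\mu$. Sample $p_i$ from $g^+\mu/\alpha$ and $q_i$ from $g^-\mu/\beta$, omitting a sample whose coefficient is zero. Set
$$T_n(y)=\frac1n\sum_{i\le n}\big(\alpha y(p_i)-\beta y(q_i)\big).$$
Almost surely $c$ agrees with $P$ at all sample points, so (6) gives $T_n(c)\le\sup_wT_n(v_w)$. Also, almost surely, $T_n(c)\to\int gc\,d\mu$ and $T_n(v_w)\to\int gv_w\,d\mu$ uniformly in $w$. Fairness follows. ∎

**Proof of Theorem 2.** Part (a) follows from (L) and Lemma 8.

For (b), an undominated credence is an a.e. limit of finite mixtures, by Theorem 1(a). It is therefore fair, by dominated convergence.

Conversely, let $c$ be fair, and normalize at an arbitrary world $w_0$. Fairness gives $\int c\,d\mu\le\Delta$. For $y\in[0,1]$,
$$(1-y)s(0,y)\le L(y,y)\le L(y,0)\le Cy,$$
and so $s(0,y)\le2Cy$. Thus $I(c,w_0)\le2C\Delta$. If $I(e,\cdot)\le I(c,\cdot)$, then Lemma 9 with $W'=W$ and $x=c$ gives $D(c,e)=0$, so $e=c$. Hence $c$ is undominated.

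Since $w_0$ was arbitrary, every fair credence is finite at every world. In particular each $v_w$ is. By Theorem 1(c), the dominated and the strongly dominated credences coincide. This proves (b).

In (c), the implication 4⇒1 is trivial. We have 1⇒2 because a credence that is infinite everywhere is dominated. Part (a) gives 2⇒3. Finally, assume 3. Coherent credences are undominated by Lemma 10 and (b). Incoherent credences are strongly dominated by coherent ones, by Theorem 1(a) and (c). This is 4. ∎

**Proof of Theorem 5.** Assume 3. We may take the $\mathcal F_n$ disjoint. The weights $a_p=2^{-n}/(N_n+1)$ for $p\in\mathcal F_n$ give $\Delta\le1$, so Theorem 2 gives 2. Clearly 2 implies 1.

Assume 1. By Lemma 8 there are $\eta$ and $R<\infty$ such that
$$\sum_pa_pm_p(\eta)\,|v_w(p)-v_{w'}(p)|\le R\quad\text{for all }w,w'.$$
The sets $\mathcal F_n=\{p:a_pm_p(\eta)\ge1/n\}$ cover $\mathcal F$. Two worlds disagree on at most $nR$ members of $\mathcal F_n$. This is 3. ∎

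Every partition satisfies condition 3. A family containing an uncountable chain does not. Indeed, some $\mathcal F_n$ would contain chains $p_1\subsetneq\dots\subsetneq p_k$ of every length, and worlds in $p_2\setminus p_1$ and $p_k\setminus p_{k-1}$ disagree on $k-2$ of their members. In particular, no summed score gives the equivalence on an infinite $\sigma$-algebra.

## 6. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** Suppose that $I(e,\cdot)\le I(c,\cdot)$. We show that $e=c$.

(a) Normalize at some $w_0\in W_c$. On $W_c$ define
$$Y_p(w)=s_p(v_w(p),e(p))-s_p(v_w(p),c(p)).$$
Each $Y_p$ takes at most two values, both finite. The series $\sum_pa_pY_p(w)$ converges absolutely, with sum $I(e,w)-I(c,w)\le0$. Since $P(W_c)=1$ and $P(p)=c(p)$,
$$\mathbb E Y_p=d_p(c(p),e(p))\ge0 .$$
If $e(p)\le c(p)$, monotonicity gives $Y_p^-\le s_p(0,c(p))$. If $e(p)>c(p)$, it gives $Y_p^+\le s_p(0,e(p))$, and hence $\mathbb EY_p^-\le\mathbb EY_p^+\le s_p(0,e(p))$. Therefore
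$$\sum_pa_p\mathbb EY_p^-\le I(c,w_0)+I(e,w_0)<\infty .$$
On $W_c$ we have $\sum_pa_pY_p^+\le\sum_pa_pY_p^-$. Tonelli's theorem now gives $D(c,e)=\sum_pa_p\mathbb EY_p\le0$. So $e=c$.

(b) Normalize at $w_0$. For $t\in\mathbb N$, put $B_t=\{w:\rho(w,w_0)\le t\}$ and $x_t(p)=P(p\cap B_t)$. Since $v_{w_0}=0$, the credence $x_t$ is represented by the probability obtained from $P$ by moving all mass outside $B_t$ to $w_0$. By Lemma 10, applied with $B_t$ in place of $W$, it is fair on $B_t$. Lemma 9 gives
$$D(x_t,e)\le D(x_t,c).$$

We have $0\le c-x_t\le P(W\setminus B_t)\to0$. Where $c(p)=0$, also $x_t(p)=0$. Where $c(p)>0$, convexity gives
$$d_p(x_t(p),c(p))\le\Big(1-\frac{x_t(p)}{c(p)}\Big)s_p(0,c(p)).$$
By dominated convergence, $D(x_t,c)\to0$. So $e=c$ by (2). ∎

**Proof of Theorem 4.** Both conditions imply $W_c\neq\varnothing$, so normalize at some $w_0\in W_c$. Then $c(p)<1$ for all $p$, and
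$$\sum_pc(p)\le-\sum_p\log(1-c(p))=I(c,w_0)<\infty .$$
Consequently, $w\in W_c$ exactly when only finitely many propositions are true at $w$ and each of them has positive credence.

If $c$ extends to a countably additive $P$, the Borel–Cantelli lemma gives $P(W_c)=1$. So $c$ is undominated by Theorem 3(a).

Conversely, let $c$ be undominated. By Theorem 1 there are $x_n\in M_c$ with $D(x_n,c)\to0$ and $x_n\to c$ pointwise. For $0<y<1$, direct calculation gives
$$d(x,y)=d\Big(x,\frac{2y}{1+y}\Big)+x\log2-\log(1+y)\ge x\log2-y .$$
The resulting bound also holds for $y=0$. So for every finite $J\subseteq\mathcal F$,
$$(\log2)\sum_{p\notin J}x_n(p)\le D(x_n,c)+\sum_{p\notin J}c(p).\tag{7}$$

The set $V=\{v_w:w\in W_c\}$ is countable. Write $x_n$ as the mean of a finitely supported probability $\lambda_n$ on $V$. Only finitely many members of $V$ vanish off $J$, and $\lambda_n$ gives the others total mass at most $\sum_{p\notin J}x_n(p)$. By (7), the sequence $(\lambda_n)$ is tight on the discrete set $V$.

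A subsequence therefore converges in $\ell^1(V)$ to a probability, whose mean is $c$. Thus $c$ is a countable mixture, and so is countably coherent. ∎

## 7. Sharpness

**Condition (U) cannot be dropped from Theorem 2.** Take a countably infinite partition with counting measure, so that $\Delta=2$. The coherent credences are those with $\sum_pc(p)\le1$. The logarithmic rule satisfies (L), but by Theorem 4 only the credences with $\sum_pc(p)=1$ are undominated.

**Condition (L) cannot be dropped.** Take logically independent propositions $p_1,p_2,\dots$ with counting measure, and let $s_{p_n}(j,y)=2^{-n}(j-y)^2$. Then (U) holds and $\Delta=\infty$. Yet every coherent credence is undominated, as one sees by moving the factors $2^{-n}$ into $\mu$.

**Theorem 2(c) fails for general finite measures.** Let $W$ consist of the finite subsets of $[0,1]$. Put $p_t=\{w:t\in w\}$, and use Lebesgue measure in $t$. Any finitely many $p_t$ have a common world, so $c\equiv1$ is coherent. But every $v_w$ vanishes a.e. Hence $\Delta=0$, and the zero credence strongly dominates $c$.

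**Probability one is needed in Theorem 3(a).** Let $W$ consist of the empty set and the infinite sets of positive integers. Put $p_n=\{w:n\in w\}$, and use the unweighted Brier score. Let $Q$ make the $p_n$ independent with $Q(p_n)=1/n$. By the second Borel–Cantelli lemma, $Q$ is carried by the infinite sets.

For $0<\varepsilon<1$, let $P$ be $\varepsilon Q$ plus an atom of mass $1-\varepsilon$ at $\varnothing$. The corresponding credence is $c(p_n)=\varepsilon/n$. It has $W_c=\{\varnothing\}$, so $P(W_c)=1-\varepsilon$. It is dominated by the zero credence.
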